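\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sq}{\mathbb S}
\newcommand{\BL}{\mathbf L}
\newcommand{\BM}{\mathbf M}
\newcommand{\BR}{\mathbf R}
\newcommand{\CD}{\mathcal D}
\newcommand{\CW}{\mathcal W}
\newcommand{\CI}{\mathcal I}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Negative spectrum of a transmission problem]{On the negative spectrum of the Laplacian with a tangential derivative in the transmission condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Laplacian on a cylinder with a first order transmission condition containing an arbitrary smooth real coefficient $b$. The spectrum is governed by the integral $\ell=\int_{|b|>1}(b^2-1)^{-1/2}dy$. If $\ell=\infty$, it fills the real line. If $\ell<\infty$, the negative spectrum is discrete, its counting function is $\ell\sqrt t/2\pi+O(1)$, and the eigenvalues are found up to a bounded error. For $b=\alpha\cos y$ this proves the two conjectures of Rozenblum and Solomyak, with a sharp remainder.
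\end{abstract}

\maketitle

\section{Introduction}

Smilansky's model of an irreversible quantum graph \cite{Sm} drew attention to operators whose spectrum changes abruptly when a parameter in a transmission condition crosses a critical value. Another model of this kind, also due to Smilansky, was analysed by Rozenblum and Solomyak \cite{RS}. It is the Laplacian $\BL_\alpha$ on the cylinder $\Omega=\R\times\Sq^1$, acting on functions which are continuous across the circle $x=0$ and satisfy
\begin{equation}\label{tc}
U'_x(0+,y)-U'_x(0-,y)=i\bigl(bU'_y+(bU)'_y\bigr)(0,y),
\end{equation}
where $b(y)=\alpha\cos y$. For $\alpha>1$ the problem loses ellipticity at four points and has many self-adjoint realizations. The main result of \cite{RS}, Theorem 6.3, states that the negative spectrum of each of them is discrete and unbounded from below, and that the number of eigenvalues in $(-t,-t_0)$, $t_0>0$, is $O(t^{2+\e})$. In Remark 6.4 of that paper it is conjectured that this number is asymptotic to $C\sqrt t$, and that the negative eigenvalues do not accumulate at zero. We know of no later progress on either question.

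Here we prove both conjectures. The number of eigenvalues in $(-t,0)$ turns out to be
\[
\frac{2}{\pi\alpha}\,K\bigl(\sqrt{1-\alpha^{-2}}\bigr)\sqrt t+O(1),
\]
where $K$ is the complete elliptic integral of the first kind. We also locate the individual eigenvalues of every realization, and show that there is no singular continuous spectrum.

Our method applies to every smooth real $b$ in \eqref{tc}. Put
\[
\ell=\int_{|b|>1}\frac{dy}{\sqrt{b^2-1}}.
\]
If $\ell=\infty$, the essential spectrum is the whole real line (Theorem~\ref{ess}). If $\ell<\infty$, the negative spectrum is discrete and obeys a Weyl law with bounded remainder; moreover, the eigenvalues are $-\kappa_j^2+O(1)$, where $\kappa_j$ are the eigenvalues of $-i\,d/ds$ on a directed graph of total length $\ell$ (Theorem~\ref{main}). Accumulation at zero is excluded when $\pm1$ are regular values of $b$ (Theorem~\ref{reg}), and an example shows that it can occur otherwise.

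The mechanism is as follows. The eigenvalue problem is equivalent to a degenerate pseudodifferential equation on the circle. Taken together with its complex conjugate, this equation becomes, up to a uniformly bounded term, the eigenvalue equation for the Sturm--Liouville operator $-\frac{d}{dy}(1-b^2)\frac{d}{dy}$. The latter is compared with the Legendre operator on the whole line, whose eigenfunctions are explicit.

The passage to the circle is the classical reduction to the boundary, see \cite{Gr}, and is also used in \cite{RS}. Self-adjointness of Sturm--Liouville operators on the circle with vanishing leading coefficient was studied by Colin de Verdi\`ere and Le Bihan \cite{CL} and by Taira \cite{T}. The latter paper also proves discreteness of the spectrum when the zeros are simple. Taira, Willems and Wrochna \cite{TWW} recently obtained a Bohr--Sommerfeld rule for the Connes--Moscovici operator, whose leading coefficient also changes sign. Our local analysis of zeros in Section~\ref{sa} uses the same standard tools as \cite{CL,TWW}. For first order operators on directed graphs see \cite{Ca,Ex}, and for a different loss of ellipticity at a boundary point see \cite{MR}.

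In the last section we return to the coefficient $\alpha\cos y$, and also treat the alternative model on a strip from \cite{RS}.

\section{Stating the problem. Preliminaries}

Let $b$ be a real $C^\infty$ function on $\Sq^1=\R/2\pi\Z$, and set
\[
D=-i\frac{d}{dy},\qquad B=\tfrac12(bD+Db),\qquad p=1-b^2 .
\]
The right-hand side of \eqref{tc} equals $-2Bw$, where $w=U(0,\cdot)$. We write $H^s$ for $H^s(\Sq^1)$, and $\langle\cdot,\cdot\rangle$ for the duality extending the scalar product of $L^2(\Sq^1)$.

Let $\Omega_\pm=\{\pm x>0\}$. We denote by $\BL$ the operator $-\Delta$, defined on all $U\in L^2(\Omega)$ such that $\Delta U\in L^2(\Omega_\pm)$, the traces $U(0\pm,\cdot)$ coincide, and \eqref{tc} holds. The traces are understood as distributions, as in \cite[Section 2]{RS}. By a \emph{realization} we mean a self-adjoint restriction $\hat\BL$ of $\BL$. For $b=\alpha\cos y$ these are the operators $\hat\BL_\alpha$ of \cite{RS}. For $b=0$ we get the free Laplacian $\BL_0$.

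For $t\in\C\setminus(-\infty,0]$ put
\[
A_t=(D^2+t)^{1/2},\qquad T_t=A_t-B,\qquad G_tw=e^{-|x|A_t}w ,
\]
and let $\BR^D_t$ be the resolvent at the point $-t$ of the Dirichlet Laplacian on $\Omega_+\cup\Omega_-$. The following facts are immediate from the Fourier expansion in $y$. The operator $G_t$ is an isomorphism of $H^{-1/2}$ onto the closed subspace of $L^2(\Omega)$ formed by the solutions of $(-\Delta+t)U=0$ in $\Omega_\pm$ with equal traces. Hence the operator $G_{\bar t}^*F=\int e^{-|x|A_t}F(x,\cdot)dx$ maps $L^2(\Omega)$ onto $H^{1/2}$. The jumps of the $x$-derivatives of $\BR_t^DF$ and $G_tw$ at $x=0$ are $G_{\bar t}^*F$ and $-2A_tw$. Therefore $(\BL+t)U=F$ if and only if
\begin{equation}\label{dec}
U=\BR^D_tF+G_tw,\qquad w\in H^{-1/2},\qquad 2T_tw=G_{\bar t}^*F .
\end{equation}
In particular, the traces of elements of $\Dom\BL$ fill the space
\[
\CW=\{w\in H^{-1/2}:T_tw\in H^{1/2}\}.
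\]
On $\CW$ we consider the form $\omega(w,w')=\langle T_tw,w'\rangle-\langle w,T_tw'\rangle$, $t>0$. Neither $\CW$ nor $\omega$ depends on $t$, since $A_t-A_1$ has order $-1$ and is symmetric for $t>0$.

We call a subspace \emph{Lagrangian} if it coincides with its annihilator with respect to the form under consideration. Recall that a restriction of the adjoint $X^*$ of a symmetric operator is self-adjoint exactly when its domain is Lagrangian for $(X^*u,v)-(u,X^*v)$.

\begin{lem}\label{bdry}
Realizations $\hat\BL$ correspond bijectively to Lagrangian subspaces $\hat\CW\subset\CW$, by the condition $U(0,\cdot)\in\hat\CW$. The operators $\hat\BL+t$ and $\hat T_t=T_t:\hat\CW\to H^{1/2}$ have kernels of equal dimension and ranges of equal codimension. If they are invertible, then
\begin{equation}\label{krein}
(\hat\BL+t)^{-1}=\BR^D_t+\tfrac12G_t\hat T_t^{-1}G_{\bar t}^*.
\end{equation}
\end{lem}

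\begin{proof}
Let $t>0$, and let $U,U'$ correspond to $(F,w)$, $(F',w')$ in \eqref{dec}. Then
\begin{equation}\label{form}
((\BL+t)U,U')=(F,\BR_t^DF')+2\langle T_tw,w'\rangle,
\end{equation}
so that $(\BL U,U')-(U,\BL U')=2\omega(w,w')$. Thus the restriction $\BL^\bullet$ of $\BL$ to functions with smooth trace is symmetric, and $\BL\subset(\BL^\bullet)^*$.

Conversely, let $((\BL^\bullet)^*+t)U'=F'$. Then
\[
(F,U'-\BR^D_tF')=\langle w,G_t^*F'\rangle
\]
whenever $w$ is smooth and $G_t^*F=2T_tw$. Taking $w=0$ we see that $U'-\BR_t^DF'=G_tw'$ with some $w'\in H^{-1/2}$. Arbitrary smooth $w$ then give $2T_tw'=G_t^*F'$. Hence $\BL=(\BL^\bullet)^*$, and the first assertion follows. The others follow from \eqref{dec} and the surjectivity of $G_{\bar t}^*$.
\end{proof}

\section{Reduction to a Sturm--Liouville operator}

In this section $t>0$ and $A=A_t$. Consider the operators
\[
P=DpD,\qquad Q_t=A^2-A^{1/2}BA^{-1}BA^{1/2},
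\]
acting on distributions on the circle.

\begin{lem}\label{key}
We have $Q_t=P+t+E_t$, where $E_t$ is a bounded self-adjoint operator in $L^2(\Sq^1)$, and $E_t-\frac14bb''$ is compact. Moreover,
\begin{equation}\label{Eb}
\|E_t\|\le C,\qquad \|E_t-E_{t'}\|\le C|\log(t/t')|,\qquad t,t'\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Clearly, $E_t=Db^2D-A^{1/2}BA^{-1}BA^{1/2}$. Let $b=\sum b_je^{ijy}$ and $a(\eta)=(\eta^2+t)^{1/2}$. In the basis of exponentials $B$ has the entries $\frac12(n+n')b_{n-n'}$. Put $\eta=\frac{n+n'}2$, $r=\frac{j+k}2$, $s=\frac{k-j}2$. Then
\[
(E_t)_{nn'}=\sum_{j+k=n-n'}b_jb_k\,\Phi(r,s),
\]
where
\[
\Phi=\eta^2-r^2-\Bigl(\bigl(\eta+\tfrac s2\bigr)^2-\tfrac{r^2}4\Bigr)\rho,\qquad
\rho=\frac{\sqrt{a(\eta+r)a(\eta-r)}}{a(\eta+s)} .
\]
The function $\Phi$ is even in $r$ and vanishes at $r=s=0$. So the affine part of its Taylor expansion is a multiple of $s$. This part drops out of the sum, since the interchange of $j$ and $k$ reverses the sign of $s$.

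Let $t\ge t_0>0$. We have $|\partial_\eta^\beta(t\partial_t)^\gamma\log a|\le C(1+|\eta|)^{-\beta}$ for $\beta+\gamma\ge1$, and $(a(\eta+s)/a(\eta))^{\pm1}\le C(1+|s|)$. Hence, for $|\beta|\le2$ and $\gamma=0,1$,
\[
|\partial_{r,s}^\beta(t\partial_t)^\gamma\rho|\le C(1+|\eta|)^{-|\beta|}(1+|r|+|s|)^N,
\]
with $C,N$ independent of $\eta$ and $t$. It follows that the second derivatives of $\Phi$ and $t\partial_t\Phi$ in $(r,s)$, and with them the Taylor remainders, are bounded by a fixed polynomial in $|r|+|s|$. Since $b_j$ decay rapidly, the entries of $E_t$ and $t\partial_tE_t$ are $O((1+|n-n'|)^{-2})$, uniformly in $t\ge t_0$. The Schur test gives boundedness and \eqref{Eb}.

Now fix $t,r,s$ and let $|\eta|\to\infty$. Then
\[
\rho=1-s\eta^{-1}+(s^2-r^2/2)\eta^{-2}+O(|\eta|^{-3}).
\]
Thus $\partial_s\Phi(0,0)\to0$ and $\Phi\to-(r^2+s^2)/4=-(j^2+k^2)/8$. By dominated convergence, along each diagonal the entries of $E_t$ tend to the corresponding Fourier coefficient of $\frac14bb''$. Together with the uniform decay off the diagonal, this proves compactness.
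\end{proof}

Let $\CD=\{\phi\in L^2(\Sq^1):P\phi\in L^2(\Sq^1)\}$ be the domain of the adjoint of $P|_{C^\infty}$, and put $[\phi,\phi']=(P\phi,\phi')-(\phi,P\phi')$ for $\phi,\phi'\in\CD$.

\begin{lem}\label{double}
For any realization $\hat\BL$ the set $\hat\CD=A^{-1/2}\bigl(\hat\CW+\overline{\hat\CW}\bigr)$ does not depend on $t$ and is the domain of a self-adjoint restriction $\hat P$ of $P|_\CD$. For $\hat Q_t=\hat P+t+E_t$ we have
\begin{equation}\label{ker}
\dim\ker\hat Q_t=2\dim\ker(\hat\BL+t).
\end{equation}
The negative essential spectra of $\hat\BL$ and $\hat P+\frac14bb''$ coincide.
\end{lem}

\begin{proof}
Complex conjugation preserves $A$ and reverses the sign of $B$. Given distributions $w_1,w_2$, put $f_1=(A-B)w_1$, $f_2=(A+B)w_2$, and
\[
\phi=A^{-1/2}(w_1+w_2),\qquad g=f_1-f_2 .
\]
The map $(w_1,w_2)\mapsto(\phi,g)$ is invertible, and a direct calculation gives
\begin{gather}
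2w_{1,2}=(I\pm A^{-1}B)A^{1/2}\phi\pm A^{-1}g,\label{inv}\\
Q_t\phi=A^{1/2}(f_1+f_2+BA^{-1}g).\label{Qphi}
\end{gather}
By Lemma~\ref{key}, it is therefore a bijection of $\CW\times\overline\CW$ onto $\CD\times H^{1/2}$. For two such pairs, \eqref{inv} and \eqref{Qphi} yield
\[
2\langle f_1,w_1'\rangle+2\langle f_2,w_2'\rangle=(Q_t\phi,\phi')+(g,A^{-1}g').
\]
Taking the skew-Hermitian parts we obtain
\begin{equation}\label{forms}
2\omega(w_1,w_1')+2\,\overline{\omega(\bar w_2,\bar w_2')}=[\phi,\phi'].
\end{equation}
The subspace $\hat\CW\times\overline{\hat\CW}$ is Lagrangian for the left-hand side. The right-hand side does not involve $g$. So the image of this subspace is $\hat\CD\times H^{1/2}$, with $\hat\CD$ Lagrangian in $\CD$, and $\hat P$ is self-adjoint. Any Lagrangian subspace of $\CD$ contains $H^2$, while $A_t^{-1/2}-A_1^{-1/2}$ maps $H^{-1/2}$ into $H^2$. Hence $\hat\CD$ is independent of $t$.

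The map $(f_1,f_2)\mapsto(Q_t\phi,g)$ given by \eqref{Qphi} is a bijection of $H^{1/2}\times H^{1/2}$ onto $L^2\times H^{1/2}$. Thus the direct sum of $\hat T_t$ and its complex conjugate differs from $\hat Q_t\oplus I$ only by bijections of the domain and of the target. By Lemma~\ref{bdry}, \eqref{ker} holds, and $\hat\BL+t$ is Fredholm if and only if $\hat Q_t$ is. It remains to use the compactness of $E_t-\frac14bb''$.
\end{proof}

\section{The problem of self-adjointness}\label{sa}

In this section $\ell<\infty$. Then the endpoints of each component of the set $\{p<0\}$ are simple zeros of $p$. On a component $(y',y'')$ we have $|p|\le\frac12\max|p''|\,(y-y')(y''-y)$, so it contributes at least $\pi(2/\max|p''|)^{1/2}$ to $\ell$. Hence there are two possibilities. Either $p<0$ everywhere, and then we put $m=0$. Or $\{p<0\}$ consists of $m\ge0$ arcs $I_1,\dots,I_m$ with disjoint closures, whose endpoints are all the simple zeros of $p$. Let $\CI$ be the closure of $\{p<0\}$, and put
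\[
\ell_j=\int_{I_j}|p|^{-1/2}dy .
\]
We orient $I_j$ in the direction of increasing $y$ if $b>1$ on it, and in the opposite direction if $b<-1$. Denote its initial point by $z_j^-$ and its terminal point by $z_j^+$. Then $b\sgn p'=\pm1$ at $z_j^\pm$.

For $\phi\in\CD$ the distribution $h=p\phi'$ belongs to $H^1$ (from now on, primes on functions denote derivatives). For smooth $\chi$ we have $\chi\phi\in\CD$, since
\begin{equation}\label{comm}
P(\chi\phi)=\chi P\phi-2\chi'h-(p\chi')'\phi .
\end{equation}
Where $p\ne0$, $\phi$ is locally in $H^2$. Near a simple zero $z$, Hardy's inequality gives $(h-h(z))/(y-z)\in L^2$. So $\phi'$ is, modulo $L^2$, a combination of $\mathrm{p.v.}\,(y-z)^{-1}$ and $\delta_z$. With $\epsilon=b(z)=\pm1$, this means that near $z$
\begin{equation}\label{loc}
|p'(z)|^{1/2}\phi=c_z\log(y-z+i\epsilon0)+d_z\log(y-z-i\epsilon0)+\phi_0,\qquad \phi_0\in H^1 .
\end{equation}
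Both logarithms, cut off near $z$, belong to $\CD$, so the coefficients can take any values. We collect the coefficients at the points $z_j^\pm$ into vectors $c^\pm,d^\pm\in\C^m$.

\begin{lem}\label{green}
For $\phi\in\CD$,
\begin{equation}\label{gr}
[\phi,\phi]=2\pi i\bigl(|c^+|^2-|c^-|^2-|d^+|^2+|d^-|^2\bigr).
\end{equation}
If $\phi$ vanishes near $\CI$, then $(P\phi,\phi)=\int_{p>0}p|\phi'|^2dy$.
\end{lem}

\begin{proof}
The derivative of an $H^1$ function vanishes almost everywhere on its zero set. Applying this to $p$, to $p\phi$ (note that $(p\phi)'=h+p'\phi$) and then to $h$, we find that $P\phi=0$ almost everywhere on $\{p=0\}$. So it suffices to integrate by parts on each component of $\{p\ne0\}$.

Let an endpoint $z$ of a component be a multiple zero. Then $h(z)=0$, since otherwise $|\phi|\ge c|y-z|^{-1}$ on one side of $z$. By Hardy's inequality $h\bar\phi/(y-z)$ is integrable, so $h\bar\phi\to0$ along a sequence of points of the component tending to $z$. Thus $z$ gives no boundary term, and the second assertion follows.

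At a simple zero, $h(y)=h(z)+O(|y-z|^{1/2})$. By \eqref{loc},
\begin{gather*}
h(z)=|p'(z)|^{-1/2}p'(z)(c_z+d_z),\\
\lim_{\delta\downarrow0}\bigl(\phi(z-\delta)-\phi(z+\delta)\bigr)=i\pi\epsilon|p'(z)|^{-1/2}(c_z-d_z).
\end{gather*}
Hence the boundary terms $2i\im(\phi\bar h)$ from the two sides of $z$ contribute $2\pi i\,\epsilon\sgn p'(z)\,(|c_z|^2-|d_z|^2)$ to $[\phi,\phi]$.
\end{proof}

For $w\in\CW$ we have $A_1^{-1/2}w\in\CD$, and we set $c^\pm(w)=c^\pm(A_1^{-1/2}w)$.

\begin{thm}\label{ext}
Let $\ell<\infty$. If $m=0$, then $\BL$ is self-adjoint. In general $\BL^\bullet$ has deficiency indices $(m,m)$, and the realizations are the operators $\hat\BL_S$ given by the condition
\[
c^-(w)=Sc^+(w),\qquad w=U(0,\cdot),
\]
where $S$ is a unitary $m\times m$ matrix. The corresponding operator $\hat P$ is given by
\begin{equation}\label{bc}
c^-=Sc^+,\qquad d^-=\bar Sd^+ .
\end{equation}
\end{thm}

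\begin{proof}
Let $w\in\CW$ and $\phi=A_1^{-1/2}w$. The principal symbol $|\eta|-b(y)\eta$ of $T_1$ does not vanish at $y=z$, $\epsilon\eta<0$. By microlocal elliptic regularity, $\phi$ belongs to $H^2$ microlocally there. At this point $\log(y-z+i\epsilon0)$ is microlocally smooth. The other logarithm in \eqref{loc} is not even in $H^1$ there, its Fourier transform being a non-zero multiple of $|\eta|^{-1}$. Hence $d^\pm(\phi)=0$, and \eqref{forms} with $w_2=0$ gives
\[
\omega(w,w)=\pi i\bigl(|c^+(w)|^2-|c^-(w)|^2\bigr).
\]
Every $\phi\in\CD$ has the form $A_1^{-1/2}(w+\bar v)$ with $w,v\in\CW$, and then $c^\pm(\phi)=c^\pm(w)$, $d^\pm(\phi)=\overline{c^\pm(v)}$. Therefore $(c^-,c^+)$ maps $\CW$ onto $\C^{2m}$. So $\omega$ has signature $(m,m)$, and its Lagrangian subspaces are those described in the theorem. The same formulas give \eqref{bc}.
\end{proof}

\section{The essential spectrum}

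\begin{thm}\label{ess}
Let $\hat\BL$ be any realization. Then $\sigma_{ess}(\hat\BL)=[0,\infty)$ if $\ell<\infty$, and $\sigma_{ess}(\hat\BL)=\R$ if $\ell=\infty$.
\end{thm}

\begin{proof}
Singular sequences supported in $\Omega_+$ show that $[0,\infty)\subset\sigma_{ess}(\hat\BL)$. By Lemma~\ref{double} it remains to study $X=\hat P+\frac14bb''$ on the negative half-line.

1. Let $\ell<\infty$ and $t>0$. Suppose that $\phi_n\to0$ weakly and $\|(X+t)\phi_n\|\to0$. We must show that $\|\phi_n\|\to0$. Denote by $Z$ the set of multiple zeros of $p$. By the local description of $\CD$ and compactness of embeddings, $\phi_n\to0$ in $L^2_{loc}(\Sq^1\setminus Z)$, and $h_n=p\phi_n'\to0$ in $L^2$. The function $(p\chi')'$ vanishes on $Z$. So \eqref{comm} gives $\|(P+\frac14bb''+t)\chi\phi_n\|\to0$ for any smooth $\chi$.

Let $z\in Z$ and $\e>0$. Then $z\notin\CI$, $\frac14bb''(z)=-\frac18p''(z)$, and $p\ge(\frac12p''(z)-\e)_+(y-z)^2$ near $z$. For $\psi\in\CD$ supported close to $z$, Lemma~\ref{green} and the Hardy inequality $\int(y-z)^2|\psi'|^2\ge\frac14\int|\psi|^2$ give
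\[
\bigl((P+\tfrac14bb'')\psi,\psi\bigr)\ge-\e\|\psi\|^2 .
\]
With $\e=t/2$ this shows that $\chi\phi_n\to0$ if $\chi$ is supported close to $z$. A partition of unity completes the argument.

2. Let $\ell=\infty$. On $\{p<0\}$ put $v=\sqrt{-p}$. The unitary Liouville substitution $ds=dy/v$, $\psi=v^{1/2}\phi$ transforms $P+\frac14bb''$ into
\[
\frac{d^2}{ds^2}-q,\qquad 4q=vv''+b'^2=\frac{p'^2}{4p}-\frac{p''}2+b'^2 .
\]
It suffices to find, for each $\e>0$, an interval of $s$-length at least $c/\e$ on which $|q|\le C\e^2$. Indeed, the functions $e^{i\sqrt t\,s}$, cut off to these intervals, then show that $-t\in\sigma(X)$ for all $t>0$.

There is a point $z$ such that the integral $\ell$ diverges in every one-sided neighbourhood of $z$, say on the right. Necessarily $p(z)=p'(z)=b'(z)=0$ and $p''(z)\le0$. If $p''(z)<0$, then $v$ is smooth on $[z,z+\delta)$. So $q\to0$ and $|s|\to\infty$ as $y\downarrow z$, which is enough.

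If $p''(z)=0$, choose $\delta$ so that $|p''|\le\e^2$ and $|b'|\le\e$ on $[z,z+2\delta]$. There $v\le\e(y-z)$. There is a point $y_0\in(z,z+\delta)$ with $p(y_0)<0$ and $|v'(y_0)|\le\e$. Indeed, if $(z,z+\delta)$ contains a component of $\{p<0\}$, take a maximum point of $v$ on it. Otherwise $p<0$ immediately to the right of $z$, and the mean value theorem applies. Put $v_0=v(y_0)$. The interval $|y-y_0|\le v_0/(10\e)$ lies in $(z,z+2\delta)$, and on it $|p'|\le3\e v_0$ and $|p+v_0^2|\le v_0^2/2$. It has the required properties.
\end{proof}

Both cases occur. For instance, if $b=1+\sin^2y$, then $\ell=\infty$. Here $p$ has no simple zeros, so the proof of Lemma~\ref{green} gives $[\cdot,\cdot]=0$, and $\BL$ is self-adjoint by \eqref{forms}.

\section{The case $\ell<\infty$. Negative eigenvalues}

Suppose first that $m\ge1$, and fix $S$. Let $\kappa_1\le\kappa_2\le\dots$ be the positive roots of
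\begin{equation}\label{sec}
\det\bigl(I-iSe^{i\kappa\mathcal L}\bigr)=0,\qquad\mathcal L=\operatorname{diag}(\ell_1,\dots,\ell_m),
\end{equation}
each repeated $\dim\ker(I-iSe^{i\kappa\mathcal L})$ times. These are the positive eigenvalues of the self-adjoint operator $-i\,d/ds$ in $\bigoplus L^2(0,\ell_j)$ with the condition $(f_j(0))=iS(f_j(\ell_j))$. Its resolvent differs from that of the periodic problem by an operator of rank at most $m$. Hence for any bounded interval $J\subset(0,\infty)$
\begin{equation}\label{count}
\Bigl|\#\{j:\kappa_j\in J\}-\frac{\ell|J|}{2\pi}\Bigr|\le2m .
\end{equation}

We introduce a model operator. Put $\tau_j=\pi/\ell_j$ and
\[
Y_j=\tau_j^2\Bigl(-\frac d{d\xi}(\xi^2-1)\frac d{d\xi}-\frac14\Bigr)\quad\text{in }L^2(\R).
\]
On its maximal domain we define $c_j^\pm,d_j^\pm$ by \eqref{loc}, with $z=\pm1$, $\epsilon=1$ and $p=\tau_j^2(\xi^2-1)$. For $|\xi|=\cosh\sigma$ the Liouville form of $Y_j$ is $\tau_j^2(-d^2/d\sigma^2-\frac14\sinh^{-2}\sigma)$. So integration by parts gives no terms at infinity, and Lemma~\ref{green} remains valid for $\bigoplus(Y_j+\tau_j^2/4)$. Thus the conditions \eqref{bc} define a self-adjoint restriction $\hat Y$ of $\bigoplus Y_j$.

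\begin{lem}\label{model}
The negative eigenvalues of $\hat Y$ are the numbers $-\kappa_j^2$, each listed twice.
\end{lem}

\begin{proof}
For $\kappa>0$, the equation $Y_j\psi=-\kappa^2\psi$ is Legendre's equation of degree $\nu=\kappa/\tau_j-1/2$. We use the following properties of the Legendre function of the second kind $\mathsf Q_\nu(\zeta)$, see \cite[Chapter III]{Er}. It is holomorphic in $\C\setminus(-\infty,1]$. For $|\zeta|>1$ it equals $\zeta^{-\nu-1}$ times a holomorphic function of $\zeta^{-2}$. Near $\zeta=1$ it equals $f(\zeta)\log(\zeta-1)$ plus a holomorphic function, with $f$ holomorphic and $f(1)=-1/2$.

The boundary value $u(\xi)=\mathsf Q_\nu(\xi+i0)$ belongs to $L^2(\R)$ and solves the equation in the sense of distributions. Its singularities are of the form $\log(\xi\mp1+i0)$, so $d^\pm(u)=0$. Since $u(-\xi)=e^{-i\pi(\nu+1)}u(\xi)$ for $\xi>1$, we have
\[
c^+(u)=e^{i\pi(\nu+1)}c^-(u)=ie^{i\kappa\ell_j}c^-(u)\ne0 .
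\]
For $\bar u$ the roles of $c$ and $d$ are interchanged, with complex conjugation.

Any $L^2$ solution $\psi$ is a multiple of $u$ on each of the half-lines $\pm\xi>1$. By continuity of $(\xi^2-1)\psi'$, these multiples are determined by the restriction of $\psi$ to $(-1,1)$. Hence $u,\bar u$ form a basis of $L^2$ solutions. The conditions \eqref{bc} now split into the system $c^-=iSe^{i\kappa\mathcal L}c^-$ and its complex conjugate for $d^-$.
\end{proof}

Next we identify $P$ with $Y_j$ near $I_j$. On $I_j$ put
\[
\xi(y)=-\cos\Bigl(\tau_j\Bigl|\int_{z_j^-}^y|p|^{-1/2}\Bigr|\Bigr),
\]
and beyond $z_j^\pm$ put $\xi=\pm\cosh(\tau_j\int_{z_j^\pm}^y|p|^{-1/2})$. Near $z=z_j^\pm$ both formulas read $\xi=\pm\cosh(\tau_j\sqrt\varsigma)$, where $\varsigma=\sgn p\,(\int_z^y|p|^{-1/2})^2$ is a smooth function with a simple zero at $z$. So $\xi$ is a diffeomorphism of a neighbourhood $O_j$ of $\bar I_j$ onto a neighbourhood of $[-1,1]$, and
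\[
p\,\xi'^2=\tau_j^2(\xi^2-1),\qquad\sgn\xi'=\sgn b .
\]
We take the $O_j$ small and disjoint. The unitary substitution $\phi=|\xi'|^{1/2}\psi\circ\xi$ turns $P$ into a real symmetric operator with the same leading coefficient as $Y_j$. Hence there is a real $V\in C^\infty(\Sq^1)$ such that $P+V$ is transformed into $Y_j$ on each $O_j$. The substitution preserves $c^\pm$ and $d^\pm$, because $|p'\xi'|=2\tau_j^2$ at $z_j^\pm$.

\begin{lem}\label{compare}
Far out on the negative half-line, the spectrum of $\hat P+V$ consists of eigenvalues. They can be matched, counting multiplicities, with those of $\hat Y$, so that the differences are bounded.
\end{lem}

\begin{proof}
Let $X,X'$ be the operators $\hat P+V$ and $\hat Y$, in either order. Denote by $N(X;J)$ the dimension of the spectral subspace of $X$ for a closed interval $J$, and by $J^{(r)}$ the closed $r$-neighbourhood of $J$. We claim that for any $R$ and all sufficiently large $t$,
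\begin{equation}\label{NN}
N(X;J)\le N(X';J^{(1)}),\qquad J=[-t-r,-t+r],\quad0\le r\le R .
\end{equation}
Take a unit vector $\phi$ in the spectral subspace, so that $\|(X+t)\phi\|\le r$. Let $\theta$, $0\le\theta\le1$, be a smooth function vanishing near $\CI$ and equal to $1$ outside a compact subset of $\bigcup O_j$. (For $X=\hat Y$ all these objects are taken in the coordinate $\xi$, and $p=\tau_j^2(\xi^2-1)$.) Taking the real part of $((X+t)\phi,\theta^2\phi)$ and using Lemma~\ref{green}, we obtain
\[
\int p|(\theta\phi)'|^2+(t-C)\|\theta\phi\|^2\le R\|\theta\phi\|+C\|\theta'\phi\|^2 .
\]
Hence $\|\theta\phi\|=O(t^{-1/2})$ for every such $\theta$. Then the right-hand side tends to zero, and so does the integral on the left. Consequently, for a fixed $\chi\in C_0^\infty(\bigcup O_j)$ equal to $1$ near $\CI$,
\[
\|(1-\chi)\phi\|+\|X\chi\phi-\chi X\phi\|=o(1),
\]
uniformly in $\phi$. The function $\chi\phi$ can be regarded as an element of $\Dom X'$, and $\|(X'+t)\chi\phi\|\le(r+o(1))\|\chi\phi\|$. This proves \eqref{NN}.

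By the proof of Theorem~\ref{ess}, the essential spectrum of $\hat P+V$ is bounded from below. By \eqref{NN} the same holds for $\hat Y$. Split the negative eigenvalues of $\hat Y$ into maximal groups in which neighbours differ by at most $2$. By \eqref{count}, remote groups have bounded diameter. If $J$ is the convex hull of such a group, then
\[
N(\hat Y;J)\le N(\hat P+V;J^{(1)})\le N(\hat Y;J^{(2)})=N(\hat Y;J).
\]
The intervals $J^{(1)}$ are disjoint. By \eqref{NN} with $r=0$, they cover the remote spectrum of $\hat P+V$.
\end{proof}

If $|b|>1$ everywhere, we put $\kappa_j=2\pi j/\ell$. In this case the Liouville substitution turns $\hat P+V$, with a suitable smooth $V$, into $d^2/ds^2$ on a circle of length $\ell$. So its negative eigenvalues are exactly the numbers $-\kappa_j^2$, each listed twice.

We can now prove the main result.

\begin{thm}\label{main}
Let $b$ be any smooth real function with $\ell<\infty$, and let $\hat\BL$ be any realization. If $\ell=0$, then $\hat\BL$ is bounded from below. If $\ell>0$, its eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ lying below $-1$ satisfy
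\begin{equation}\label{eig}
\lambda_j=-\kappa_{j+j_0}^2+O(1),\qquad j\to\infty,
\end{equation}
with some $j_0\in\Z$. In both cases, for any $t_0>0$,
\begin{equation}\label{weyl}
\#\{\text{eigenvalues in }(-t,-t_0)\}=\frac{\sqrt t}{2\pi}\int_{|b|>1}\frac{dy}{\sqrt{b^2-1}}+O(1),\qquad t\to\infty .
\end{equation}
\end{thm}

\begin{proof}
The negative spectrum is discrete by Theorem~\ref{ess}. If $\ell=0$, then $\hat P\ge0$ by Lemma~\ref{green}. So $\hat Q_t>0$ for large $t$ by \eqref{Eb}, and \eqref{ker} gives the result.

Let $\ell>0$. Put $X=\hat P+V$, and let $\|E_t-V\|\le C_0$ for $t\ge1$. By Lemmas~\ref{model}, \ref{compare} and \eqref{count}, the spectrum of $X$ has arbitrarily long gaps far to the left. So we can choose $t_1\ge1$ such that
\begin{itemize}
\item the spectrum of $X$ below $-t_1$ is discrete;
\item $\operatorname{dist}(-t_1,\sigma(X))>C_0$;
\item $\|E_t-E_{t'}\|\le\frac12|t-t'|$ for $t,t'\ge t_1$.
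\end{itemize}
For any self-adjoint $W$ with $\|W\|\le C_0$, the point $-t_1$ is regular for $X+W$, and the spectrum below it consists of eigenvalues $\mu_1(W)\ge\mu_2(W)\ge\dots$. Moreover,
\[
|\mu_k(W)-\mu_k(W')|\le\|W-W'\|.
\]
Indeed, along the segment joining $W$ and $W'$ the eigenvalues form analytic branches with derivatives bounded by $\|W-W'\|$, see \cite[Chapter VII]{Ka}, and none of them reaches $-t_1$.

It follows that the function $t\mapsto t+\mu_k(E_t-V)$ is continuous and strictly increasing on $[t_1,\infty)$, negative at $t_1$, and unbounded. Let $t^{(k)}$ be its unique zero. Then $|t^{(k)}+\mu_k(0)|\le C_0$, the sequence $t^{(k)}$ is non-decreasing, and $\dim\ker\hat Q_t=\#\{k:t^{(k)}=t\}$ for $t>t_1$. By \eqref{ker}, the numbers $-t^{(k)}$ are the eigenvalues of $\hat\BL$ below $-t_1$, each listed twice. By Lemmas~\ref{model} and \ref{compare}, $\mu_k(0)=-\kappa^2_{\lceil(k+k_0)/2\rceil}+O(1)$ for some $k_0\in\Z$. Taking even $k$ we get \eqref{eig}. Now \eqref{weyl} follows from \eqref{count}.
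\end{proof}

For $\ell>0$ the order of the remainder in \eqref{weyl} is optimal, because the left-hand side has infinitely many integer jumps.

\section{The case of simple zeros. Spectrum on bounded intervals}

\begin{thm}\label{reg}
Suppose that $b'(y)\ne0$ whenever $|b(y)|=1$. Then $\ell<\infty$, and for any realization $\hat\BL$ the following holds.

\noindent 1) The singular numbers of the difference of the resolvents of $\hat\BL$ and $\BL_0$ are $O(n^{-2})$. The absolutely continuous part of $\hat\BL$ is unitarily equivalent to $\BL_0$.

\noindent 2) There is no singular continuous spectrum, and the eigenvalues have no finite limit points. In particular, \eqref{weyl} holds with $t_0=0$.
\end{thm}

\begin{proof}
Fix $t_*>0$ such that $-t_*$ is a regular point of $\hat\BL$.

1) On each arc between consecutive zeros of $p$, the substitution of the previous section turns $P$ into a multiple of the Legendre operator on $(-1,1)$, plus a bounded function. The Legendre operator has a self-adjoint realization with eigenvalues $n(n+1)$, and $P|_{C_0^\infty(\{p\ne0\})}$ has finite deficiency indices. Hence $s_n(\hat Q_{t_*}^{-1})=O(n^{-2})$. If $p$ has no zeros, this follows from ellipticity. By \eqref{inv} and \eqref{Qphi} with $f_2=0$, and with $A=A_{t_*}$,
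\[
2\hat T_{t_*}^{-1}=(I+A^{-1}B)A^{1/2}\,\hat Q_{t_*}^{-1}A^{1/2}(I+BA^{-1})+A^{-1}.
\]
As operators from $H^{1/2}$ to $H^{-1/2}$, both terms have singular numbers $O(n^{-2})$. By \eqref{krein}, the resolvent difference is $\frac12G_{t_*}(\hat T_{t_*}^{-1}-A^{-1})G_{t_*}^*$, and the estimate follows. In particular, this difference is of trace class. By the Kuroda--Birman theorem \cite[Theorem XI.9]{ReS}, the wave operators exist and are complete.

2) Fix $\lambda_0\in\R$ and put $t=\zeta^2-\lambda_0$, where $|\zeta|<\delta$ and $-\pi/2<\arg\zeta<0$. Then $-t$ runs over an upper half-disc centred at $\lambda_0$. If $\delta$ is small, all the functions $a_n=(n^2-\lambda_0+\zeta^2)^{1/2}$ extend holomorphically to the disc $|\zeta|<\delta$. So does $A_t-A_{t_*}$, as a bounded operator from $H^{-1/2}$ to $H^{1/2}$. We have
\[
\hat T_t=\bigl(I+(A_t-A_{t_*})\hat T_{t_*}^{-1}\bigr)\hat T_{t_*}.
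\]
The first factor is a compact perturbation of the identity in $H^{1/2}$, and it is invertible in the original sector. By the analytic Fredholm theorem, $\hat T_t^{-1}$ extends meromorphically to the disc.

Let $F$ have bounded support and finitely many non-zero Fourier components in $y$. Such $F$ are dense. In the $n$-th component, the kernels of $G_t$ and $\BR_t^D$ are $e^{-a_n|x|}$ and $(e^{-a_n|x-x'|}-e^{-a_n(|x|+|x'|)})/2a_n$, and both are entire in $a_n$. By \eqref{krein}, $((\hat\BL+t)^{-1}F,F)$ is meromorphic in $\zeta$, with possible poles independent of $F$. Hence it is continuous up to the real axis in a punctured neighbourhood of $\lambda_0$ which does not depend on $F$. By Stone's formula, the spectrum in this punctured neighbourhood is absolutely continuous. Since $\lambda_0$ is arbitrary, the singular spectrum is a discrete set.
\end{proof}

The estimate in 1) improves the bound $O(n^{-1/2+\e})$ of \cite[Proposition 6.2]{RS}. For $\ell>0$ its order is exact. Indeed, $(\BL_0+t_*)^{-1}\ge0$, while by \eqref{eig} the operator $(\hat\BL+t_*)^{-1}$ has negative eigenvalues of order $j^{-2}$.

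\begin{rem}
The assumption on $b$ cannot be dropped. Let $|b|\le1$, $b=1$ on an arc, and $b\not\equiv1$. Then $\BL$ is self-adjoint and bounded from below, with essential spectrum $[0,\infty)$. We show that its negative eigenvalues accumulate at zero.

For a polynomial $w$ in $e^{iy}$, the quantity $\langle T_tw,w\rangle$ tends, as $t\to0$, to $\int(1-b)\im(w'\bar w)dy$. Given $N$, the latter form is negative definite on the span of $e^{-i(n+1)y},\dots,e^{-i(n+N)y}$ if $n$ is large. By Runge's theorem, these exponentials can be approximated in $C^1$ on the support of $1-b$ by polynomials in $e^{iy}$. So for small $t$ the form $\langle T_tw,w\rangle$ is negative definite on an $N$-dimensional space of smooth functions. Take $\chi\in C_0^\infty(\R)$ equal to $1$ near $0$, and put $U=G_tw+|x|\chi(x/\e)T_tw$. Then $U\in\Dom\BL$, and by \eqref{form}
\[
((\BL+t)U,U)=2\langle T_tw,w\rangle+O(\e).
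\]
Hence $\BL$ has at least $N$ negative eigenvalues, for every $N$.

We do not decide here whether accumulation at zero is possible when $p$ has multiple zeros, all of finite order.
\end{rem}

\section{The models of Rozenblum and Solomyak}

Let $b=\alpha\cos y$, $\alpha>1$. Then $m=2$ and Theorem~\ref{reg} applies. The substitution $\sin y=k\sin\varphi$, $k=\sqrt{1-\alpha^{-2}}$, gives
\[
\ell_1=\ell_2=\frac{2K}\alpha,\qquad K=K(k)=\int_0^{\pi/2}\frac{d\varphi}{\sqrt{1-k^2\sin^2\varphi}} .
\]
Since the two lengths are equal, the roots of \eqref{sec} form two arithmetic progressions. Theorems~\ref{main} and \ref{reg} therefore give the following.

\begin{thm}\label{cos}
Let $b=\alpha\cos y$, $\alpha>1$, and let $e^{i\vartheta_1},e^{i\vartheta_2}$ be the eigenvalues of $iS$. The negative eigenvalues of $\hat\BL_S$ do not accumulate at zero. Apart from finitely many, they form two series
\begin{equation}\label{series}
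\lambda_j^{(\nu)}=-\Bigl(\frac\alpha{2K}\Bigr)^2(2\pi j-\vartheta_\nu)^2+O(1),\qquad j\to\infty,\quad\nu=1,2 .
\end{equation}
The number of eigenvalues in $(-t,0)$ is $\frac{2K}{\pi\alpha}\sqrt t+O(1)$. The singular continuous spectrum is empty.
\end{thm}

Finally, consider the operator $\BM_\alpha$ on the strip $\R\times(0,\pi)$ from \cite[Section 7]{RS}. By odd extension in $y$, it is the odd part of $\BL$ for $b=-\alpha\sin y$, which is a translate of $\alpha\cos y$. The reflection $y\mapsto-y$ interchanges the two components of $c^\pm$. So, for $\alpha>1$, the realizations of the odd and even parts are given by the conditions $c^-=-ie^{i\vartheta}c^+$ and $c^-=-ie^{i\vartheta'}c^+$ respectively. Theorem~\ref{cos} applies to their orthogonal sum, with $\vartheta_1=\vartheta$ and $\vartheta_2=\vartheta'$.

Series \eqref{series} with different $\vartheta$ modulo $2\pi$ move infinitely far apart. The odd part does not depend on $\vartheta'$, so by varying $\vartheta'$ we see that its remote eigenvalues belong to the series with $\vartheta$. In the same way, those of the even part belong to the series with $\vartheta'$. Hence the negative eigenvalues of each realization of $\BM_\alpha$ form exactly one series \eqref{series}, and their number in $(-t,0)$ is $\frac K{\pi\alpha}\sqrt t+O(1)$.

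\begin{thebibliography}{99}

\bibitem{Ca} R. Carlson, \emph{Inverse eigenvalue problems on directed graphs}, Trans. Amer. Math. Soc. \textbf{351} (1999), 4069--4088.

\bibitem{CL} Y. Colin de Verdi\`ere and C. Le Bihan, \emph{On essential-selfadjointness of differential operators on closed manifolds}, arXiv:2004.06937.

\bibitem{Er} A. Erd\'elyi et al., \emph{Higher transcendental functions}, Vol. I, McGraw-Hill, 1953.

\bibitem{Ex} P. Exner, \emph{Momentum operators on graphs}, arXiv:1205.5941.

\bibitem{Gr} G. Grubb, \emph{A characterization of the non-local boundary value problems associated with an elliptic operator}, Ann. Scuola Norm. Sup. Pisa \textbf{22} (1968), 425--513.

\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{MR} M. Marletta and G. Rozenblum, \emph{A Laplace operator with boundary conditions singular at one point}, J. Phys. A \textbf{42} (2009), 125204.

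\bibitem{ReS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics III: Scattering theory}, Academic Press, 1979.

\bibitem{RS} G. Rozenblum and M. Solomyak, \emph{On a family of differential operators with the coupling parameter in the boundary condition}, J. Comput. Appl. Math. \textbf{208} (2007), 57--71; arXiv:math/0510371.

\bibitem{Sm} U. Smilansky, \emph{Irreversible quantum graphs}, Waves Random Media \textbf{14} (2004), S143--S153.

\bibitem{T} K. Taira, \emph{Equivalence of classical and quantum completeness for real principal type operators on the circle}, arXiv:2004.07547.

\bibitem{TWW} K. Taira, M. Willems and M. Wrochna, \emph{Large eigenvalues of the Connes--Moscovici operator}, arXiv:2609.32639.

\end{thebibliography}

\end{document}
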